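\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\TS}{\widetilde{\Sigma}}
\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
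\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Quantization on the universal covering]{Perturbative quantization of meromorphic Higgs bundles through topological recursion on the universal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological recursion is formulated on the universal covering of the normalized spectral curve of a meromorphic Higgs bundle, with the genus $0$ kernel as its two-point function. The rank, the genus of the base curve, and the singularities of the reduced and irreducible spectral curve are arbitrary. We prove that the recursion converges and determines symmetric free energies. Their principal specialization gives the all-order WKB expansion of every quantum curve, including the normally ordered one, once we prescribe its first two terms, its $A$-periods, and its principal parts at the poles of the Higgs field and the singular points of the spectral curve. With no operator given, the recursion constructs an $\hbar$-connection whose poles are those of the Higgs field. No theta function corrections appear in any genus. We also prove that the corresponding formula based on the prime form of the spectral curve fails in every positive genus.
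\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The \textbf{topological recursion} of Eynard and Orantin \cite{EO} attaches symmetric differentials $W_{g,n}$ to a spectral curve. A \textbf{quantum curve} is a differential operator $P$ whose semi-classical limit is that curve. The simplest possible link between the two is the formula
\begin{equation}\label{WKB}
\Psi=\exp\Big(\sum_{m\ge0}\hbar^{m-1}S_m\Big),\qquad
S_m(z)=\sum_{2g-2+n=m-1}\frac1{n!}F_{g,n}(z,\dots,z)\quad(m\ge2)
\end{equation}
for the WKB solution of $P\Psi=0$. Here the \textbf{free energies} $F_{g,n}$ satisfy $d_1\cdots d_nF_{g,n}=W_{g,n}$, and their restriction to the diagonal is called the \textbf{principal specialization}.

Dumitrescu and Mulase \cite{DM1,DM2} brought this formula into the theory of Higgs bundles. The main theorem of \cite{DM2} asserts \eqref{WKB}, near each branch point, for the normally ordered operator of a meromorphic Higgs bundle of rank $2$. The free energies there come from a differential variant of the recursion. As explained in \cite[Section~1]{DM3}, this variant is equivalent to the recursion of \cite{EO} for rational spectral curves, and differs from it in general.

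For the recursion by residues, Bouchard and Eynard \cite{BE} proved \eqref{WKB} for a large class of rational spectral curves. In positive genus the resulting $dS_m$ are multivalued, and the formula breaks down \cite{BoE,BCD}. The known remedy replaces \eqref{WKB} with a non-perturbative series of theta functions \cite{I,EG,MO}. Its most general form is due to Eynard, Garcia-Failde, Marchal and Orantin \cite{EGMO}. They treat any rank over $\bP^1$, assume that the ramification away from the poles is simple and smooth, and obtain an operator with apparent singularities. Guo and Zhang \cite{GZ} have recently removed the apparent singularities for several families of genus $1$ by specializing the theta series.

This paper shows that \emph{formula \eqref{WKB} holds in every genus and every rank, if the recursion is run on the universal covering of the spectral curve}. The usual $W_{g,n}$ are single-valued in each variable separately. The principal specialization needs invariance only when all the variables travel around a cycle together. The genus $0$ kernel of the universal covering has this weaker invariance, and so does a suitable primitive of it.

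Let $C$ be a smooth projective curve over $\bC$, $D\ge0$ a divisor on $C$, and $\phi:E\to E\otimes K_C(D)$ a Higgs field of rank $r$. In a local coordinate we write $\phi=\phi(x)dx$ and $H(x,y)=\det(y-\phi(x))$. The spectral curve $\Sigma\subset\overline{T^*C}$ is the closure of $H=0$. We assume that it is reduced and irreducible. Let $\pi:\TS\to C$ be the projection of its normalization, and $\eta=y\,dx$ the tautological form. The universal covering $\varpi:\cU\to\TS$ is $\bP^1$, $\bC$, or the unit disc, and the covering group $\Gamma$ acts by M\"obius transformations of the coordinate $z$. We take
\begin{equation}\label{F02}
W_{0,1}=\eta,\qquad W_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2},\qquad
F_{0,2}=\log\big((z_1-z_2)f(z_1)f(z_2)\big),
\end{equation}
where $f=e^{S_1}(dx/dz)^{1/2}$.

Fix a set $R$ of ramification points of $\pi$ outside $\pi^{-1}(D)$, and put $\cR=\varpi^{-1}(R)$. Suppose that $a\in\cR$ is a simple ramification point with $dy\ne0$, and let $\sigma$ be the local involution. Put
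\[
\cB_{g,n}=d_ud_v\Big[F_{g-1,n+1}(u,v,z_2,\dots,z_n)+
\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{2,\dots,n\}}}F_{g_1,|I|+1}(u,z_I)F_{g_2,|J|+1}(v,z_J)\Big]_{\substack{u=z\\ v=\sigma z}},
\]
where every factor is either stable or of type $(0,2)$. The Eynard--Orantin recursion, integrated in $z_2,\dots,z_n$, says that
\begin{equation}\label{localTR}
d_zF_{g,n}(z,z_2,\dots,z_n)-\frac{\cB_{g,n}}{\eta(z)-\eta(\sigma z)}\quad\text{is holomorphic at }z=a.
\end{equation}
Definition~\ref{def:TR} extends this condition to arbitrary ramification points, including cusps.

The forms $W_{g,1}$ descend to $\TS$, and the recursion fixes their principal parts along $R$. What remains free is a meromorphic form $\beta_{2g}$ on $\TS$ that is holomorphic along $R$. It carries the $A$-periods and the other poles of $W_{g,1}$, and we call it a \textbf{source}. We allow $g\in\half\bZ$, so there is one source $\beta_m$ for each $m\ge2$.

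\begin{thm}[Main results]\label{thm:main}
Let the genus of $C$, the rank $r$, the divisor $D$, and the singularities of $\Sigma$ be arbitrary.
\begin{itemize}
\item For all initial data, the topological recursion on $\cU$ has a solution $F_{g,n}$, unique up to constants. The free energies are symmetric, $dF_{g,n}$ is invariant under the diagonal action of $\Gamma$, and the loop equations of all orders hold along $\cR$ (Theorems~\ref{thm:exist} and \ref{thm:loop}).

\item If $dy\ne0$ along $R$, then only $g\ge0$ occurs. If the points of $R$ are also simple, then \eqref{localTR} holds, and for $n\ge2$ we have the absolutely convergent Eynard--Orantin formula
\begin{equation}\label{integralTR}
W_{g,n}(z_1,\dots,z_n)=\frac12\sum_{a\in\cR}\Res_{z=a}
\Big(\frac{dz_1}{z_1-z}-\frac{dz_1}{z_1-\sigma z}\Big)\frac{d_2\cdots d_n\cB_{g,n}}{\eta(z)-\eta(\sigma z)}
\end{equation}
(Theorem~\ref{thm:EO}).

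\item Let $P$ be any quantum curve of $\Sigma$, for example the normally ordered one. Let $R$ consist of the ramification points outside $\pi^{-1}(D)$ that are smooth points of $\Sigma$. Then \eqref{WKB} is the WKB solution of $P\Psi=0$ for a unique sequence of sources. These sources are holomorphic except over $D$ and at the singular points of $\Sigma$ (Theorem~\ref{thm:WKB}).

\item Let $\cL$ be a line bundle on $\TS$, with $\deg\pi_*\cL=0$ if $D=0$. With all sources equal to zero, \eqref{WKB} gives a solution of an $\hbar$-connection on $C$ whose poles are bounded by $D$ and whose classical limit is the Higgs bundle $(\pi_*\cL,\eta)$ (Theorem~\ref{thm:connection}).

\item Suppose that $\Sigma$ is smooth away from $D$, and that $\phi$ has distinct leading eigenvalues along $D$. Then \eqref{WKB} gives a bijection between sequences of sources in $H^0(\TS,K_{\TS}(\pi^*D))$ and quantum curves with poles bounded by $D$ and with $e^{S_1}=H_y^{-1/2}$. No apparent singularities occur (Theorem~\ref{thm:bijection}).

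\item Suppose that $\TS$ has positive genus and a simple ramification point outside $\pi^{-1}(D)$ with $dy\ne0$. If $W_{0,2}$ is instead taken from the prime form of $\TS$, then \eqref{WKB} and \eqref{localTR} are incompatible at $m=2$, for every quantum curve (Proposition~\ref{prop:nogo}).
\end{itemize}
\end{thm}

\begin{rem}
If $\phi$ is holomorphic and $\Sigma$ is smooth, then the third statement takes from $P$ only $S_1$ and the $A$-periods of the $dS_m$. It applies to the opers constructed in \cite{DM3}. That paper asks how these opers are related to the topological recursion, and answers the question in rank $2$ for the differential variant.
\end{rem}

\begin{rem}
Weller \cite{W} proved convergence of the recursion for two classes of curves with infinitely many ramification points, one of them given by a periodic entire function $x$. He also found that the parametrizations $x=2\cosh z$ and $x=z+1/z$ of $x=2\cosh y$ lead to the same quantum curve. This is the closest precedent for our construction that we know.

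Several local ideas are borrowed. Spaces of series preserved by $x$ and $\hbar\,d/dx$ go back to Kac and Schwarz \cite{KS}, and the treatment of wave functions as fermions is that of \cite{ADKMV}. Loop equations are derived from the kernel of a differential system in \cite{BeE}, and from a point of the Sato Grassmannian in \cite{XY}. We write them in the form used in \cite{ABDKS1,ABDKS2}. The projection property is that of Borot and Shadrin \cite{BS}, in whose language the sources are one-point blobs. One-point corrections are used to change the ordering of a quantum curve in \cite{BBKN}.
\end{rem}

\begin{rem}
All series in $\hbar$ are formal, and non-reduced spectral curves are not treated. For a prescribed operator $P$, the principal parts of $dS_m$ over $D$ and at the singular points of $\Sigma$ are read from $P$; the recursion does not predict them. Some input at a singular point is unavoidable. Indeed, adding $\hbar^mb(x)$ to $P$ leaves $S_0,\dots,S_{m-1}$ unchanged and adds $-b\,dx/H_y$ to $dS_m$, and $dx/H_y$ has poles at the singular points. When a cusp is included in $R$, the recursion depends on a local choice, and finitely many terms with $g<0$ may enter each $S_m$ (Remark~\ref{rem:cusp}).
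\end{rem}

\subsection{Classical examples}

The table shows the third statement of Theorem~\ref{thm:main} for three equations studied in \cite{DM2} and for two cases of positive genus. We write $\partial=d/dx$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Quantum curve&$\cU$&Sources\\ \hline\hline
Airy: $(\hbar\partial)^2-x$&$\bP^1$&$0$\\ \hline
Hermite: $(\hbar\partial)^2+x\hbar\partial+1$&$\bP^1$&$0$\\ \hline
Gau\ss: $(\hbar\partial)^2+\frac{2x-1}{x(x-1)}\hbar\partial+\frac1{4x(x-1)}$&$\bP^1$&at most simple poles over $0,1,\infty$\\ \hline
Weierstrass: $(\hbar\partial)^2-4x^3+g_2x+g_3$&$\bC$&constant multiples of $dz$\\ \hline
Opers with smooth $\Sigma$, $g(C)\ge2$, $D=0$&disc&holomorphic differentials\\ \hline
\end{tabular}
\end{center}
In the first, second and fourth rows, the WKB equations give $S_m'=O(|x|^{-5/2})$ at infinity for $m\ge2$. This is why the sources have no poles there.

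Section~\ref{sect:example} works out the first order for the Weierstrass curve. Section~\ref{sect:local} contains the local theory at a ramification point, and Section~\ref{sect:cover} the analysis on the universal covering. The two are combined in Section~\ref{sect:TR} to solve the recursion. The statements about quantum curves are proved in Section~\ref{sect:qc}.

\section{A walk-through of the Weierstrass curve}\label{sect:example}

Let $y^2=4x^3-g_2x-g_3$ be smooth, and let $P$ be the operator in the fourth row of the table. Then $x=\wp(z)$ and $y=\wp'(z)$, the group $\Gamma$ consists of the periods, and $\cR=\half\Gamma\setminus\Gamma$. Since $e^{S_1}=y^{-1/2}$, we have $f=1$ and $F_{0,2}=\log(z_1-z_2)$. At $a\in\cR$ put $t=z-a$ and $p_a=\wp''(a)$. The local involution is $t\mapsto-t$, and
\[
\eta(z)-\eta(\sigma z)=2\wp'(z)^2dz,\qquad \wp'(z)=p_at\big(1+2\wp(a)t^2+O(t^4)\big).
\]
We have $\cB_{1,1}=-dz^2/(4t^2)$, and $\cB_{0,3}$ equals $-2dz^2/\big((z_2-a)(z_3-a)\big)$ up to $O(t^2)$. Hence \eqref{localTR} is solved by
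\[
F_{1,1}=\frac1{p_a^2}\Big(\frac1{24t^3}-\frac{\wp(a)}{2t}\Big)+O(1),\qquad
F_{0,3}=\sum_{a\in\cR}\frac1{p_a^2\,(z_1-a)(z_2-a)(z_3-a)}.
\]
The series converges absolutely. It is unchanged when the same period is added to all three variables, so $F_{0,3}(z,z,z)$ is an elliptic function. On the other hand, the WKB equations give
\[
dS_2=\Big(\frac{3\wp}{\wp'^2}-\frac{5\wp''^2}{8\wp'^4}\Big)dz,\qquad
S_2=\frac1{p_a^2}\Big(\frac5{24t^3}-\frac{\wp(a)}{2t}\Big)+O(1).
\]
Since $\frac1{24}+\frac16=\frac5{24}$, the two sides of \eqref{WKB} for $m=2$ have the same principal parts. Their differentials therefore differ by a multiple of $dz$, which is removed by the choice of the $A$-period of $W_{1,1}$.

With the kernel of the torus, each $1/(z_i-a)$ would be replaced by an Abelian integral with non-zero periods. The differential of its cube is not single-valued, so it could not be a part of $dS_2$.

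\section{Quantum curves and their lattices}\label{sect:local}

\begin{Def}[Quantum curve]\label{def:qc}
A \textbf{quantum curve} of $\Sigma$ is a differential operator $P:L\to L\otimes K_C^{r}$, for a line bundle $L$ on $C$, which has the local form
\[
P=\sum_{j=0}^ra_j(x,\hbar)\Big(\hbar\frac d{dx}\Big)^{r-j},\qquad a_0=1,\qquad\sum_{j=0}^ra_j(x,0)y^{r-j}=H(x,y).
\]
Each $a_j$ is a power series in $\hbar$ whose coefficients are meromorphic, with poles only on the support of $D$. The poles of $P$ are \textbf{bounded by $D$} if those of $a_j$ are bounded by $jD$.
\end{Def}

A non-constant rational function $x$ on $C$ defines the \textbf{normally ordered} operator, in which the $a_j$ do not depend on $\hbar$. It is a quantum curve once the zeros and poles of $dx$ are included in $D$.

Substitute $\Psi=\exp(\sum\hbar^{m-1}S_m)$ with $dS_0=\eta$ into $P\Psi=0$. Let $H_1$ be the coefficient of $\hbar$ in $\sum a_jy^{r-j}$. The terms linear in $\hbar$ give $H_yS_1'+\half H_{yy}y'+H_1=0$, that is,
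\begin{equation}\label{transport}
dS_1=-\half d\log H_y+\big(\half H_{xy}-H_1\big)\frac{dx}{H_y}.
\end{equation}
For $m\ge2$, the terms of order $\hbar^m$ express $H_yS_m'$ as a polynomial in the coefficients of $P$ and the derivatives of $S_0,\dots,S_{m-1}$. A change of trivialization of $L$ affects only $S_1$. Thus $dS_m$ is a meromorphic form on $\TS$ for $m\ge2$. Its poles lie over $D$, at ramification points, and at singular points of $\Sigma$.

Now let $a\in\TS\setminus\pi^{-1}(D)$ have ramification index $e$. Choose coordinates centered at $\pi(a)$ and $a$ such that $x=\zeta^e$. We write $\cO_a\subset\cK_a$ for the holomorphic and meromorphic germs at $a$, and $\cO_x\subset\cK_x$ for those at $\pi(a)$. Let $\Pi:\cK_a\to\zeta^{-1}\bC[\zeta^{-1}]$ be the principal part, and let $\Tr$ be the sum over the $e$ local sheets. Put
\[
\psi=e^{S_0/\hbar}(dx/d\zeta)^{-1/2},\qquad\psi^*=e^{-S_0/\hbar}(dx/d\zeta)^{-1/2}.
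\]
The operator $\hbar\,d/dx$ acts on $\cK_a\hh\psi$ and on $\cK_a\hh\psi^*$.

\begin{Def}[Lattice]
A \textbf{lattice} at $a$ is an $\cO_x\hh$-submodule $\Lambda\subset\cK_a\hh\psi$ that is preserved by $\hbar\,d/dx$ and has a basis $\mu_j=u_j\psi$, $1\le j\le e$, such that the germs $u_j|_{\hbar=0}$ form a basis of $\cO_a$ over $\cO_x$.
\end{Def}

The pairing $\Tr(uu'\,d\zeta/dx)$ is perfect on $\cO_a$, since it pairs $\zeta^j$ with $\zeta^{e-1-j}$. Hence there are unique $\mu_j^*\in\cK_a\hh\psi^*$ with $\Tr(\mu_j\mu_l^*)=\delta_{jl}$. By differentiating this relation, we see that their $\cO_x\hh$-span $\Lambda^*$ is also preserved by $\hbar\,d/dx$. Every $\chi\in\cK_a\hh\psi$ has an expansion
\begin{equation}\label{coordinates}
\chi=\sum_jc_j\mu_j,\qquad c_j=\Tr(\chi\mu_j^*)\in\cK_x\hh,
\end{equation}
and $\chi\in\Lambda$ exactly when all $c_j$ are holomorphic.

\begin{prop}\label{prop:lattice}
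\begin{enumerate}
\item A lattice exists at every $a\in\TS\setminus\pi^{-1}(D)$.
\item If $a$ is a smooth point of $\Sigma$, then the WKB solution of any quantum curve belongs to a lattice at $a$, and $e^{S_1}(dx/d\zeta)^{1/2}$ is a unit of $\cO_a$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with an observation used in both parts. Consider a vector $\mu=e^{\int\alpha}u\psi$, where $\alpha\in\hbar\cK_a\hh d\zeta$, and where $u\in\cK_a\hh^e$ reduces to a basis of $\cO_a$ at $\hbar=0$. Suppose that $\hbar\,d\mu/dx=A\mu$ for a matrix $A$ over $\cO_x\hh$. We claim that the entries of $\mu$ span a lattice.

Take the matrix whose columns are the values of $\mu$ on the $e$ sheets. The logarithmic derivative of its determinant is $\tr A/\hbar$. The corresponding determinant of $u$, divided by its value at $\hbar=0$, lies in $1+\hbar\cK_x\hh$. The positive powers of $\hbar$ therefore show that $\Tr\alpha$ is the sum of a holomorphic form and an exact meromorphic form. So $\alpha$ has no residue, and we can take $e^{\int\alpha}\in1+\hbar\cK_a\hh$. This proves the claim.

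(1) Let $v=(1,\zeta,\dots,\zeta^{e-1})^t$ and $v^*=\frac1e(1,\zeta^{-1},\dots,\zeta^{1-e})$. Define a matrix $Y$ over $\cO_x$ by $Yv=yv$. Then $v^*Y=yv^*$. The values of $y$ on the local sheets are distinct germs, so $Y-y$ is invertible on $\ker v^*\subset\cK_a^e$. Put $\partial'=\frac d{dx}-\frac{e-1}{2ex}$. Under the condition $v^*u=1$, the equation $\hbar\,d\mu/dx=Y\mu$ becomes
\[
\alpha=-(v^*\partial'u)\,dx,\qquad(Y-y)u=\hbar\big(\partial'u-(v^*\partial'u)u\big).
\]
The right side of the second equation lies in $\ker v^*$, so it can be solved order by order, starting with $u|_{\hbar=0}=v$. Since $v^*\partial'v=0$, the form $\alpha$ is divisible by $\hbar$. The observation applies.

(2) At a smooth point, $\cO_a=\cO_x[y]$, and $dx/H_y$ is holomorphic and non-zero. The assertion about $S_1$ follows from \eqref{transport}.

Write $H=H^{(2)}H^{(1)}$ with monic factors in $\cO_x[y]$, where $H^{(1)}$ has degree $e$ and defines $\Sigma$ near $a$. The resultant of the factors is a unit. Hence every polynomial of degree less than $r$ is of the form $q_2H^{(1)}+q_1H^{(2)}$ with $\deg q_i<\deg H^{(i)}$. Since differential operators in $\hbar\,d/dx$ commute modulo $\hbar$, the factorization lifts order by order to $P=P^{(2)}P^{(1)}$, with monic factors and holomorphic coefficients.

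If the series $(P^{(1)}\Psi)/\Psi$ were non-zero, its leading coefficient would be annihilated by the unit $H^{(2)}(x,y)$. So $P^{(1)}\Psi=0$. Now apply the observation to the vector $\big((\hbar\,d/dx)^j\Psi\big)_{0\le j<e}$, with $\alpha=\sum_{m\ge2}\hbar^{m-1}dS_m$.
\end{proof}

Membership in a lattice is a recursion for principal parts.

\begin{lem}\label{lem:Q}
Let $\Lambda$ be a lattice, and $h=\sum_{k\ge0}\hbar^kh_k$ with $h_0\in\cO_a$ and $h_k\in\cK_a$. There are $Q_k\in\zeta^{-1}\bC[\zeta^{-1}]$, $k\ge1$, such that
\[
e^h\psi\in\Lambda\ \text{ modulo }\hbar^{k+1}\quad\Longleftrightarrow\quad\Pi h_j=Q_j\ \text{ for }1\le j\le k.
\]
Each $Q_k$ is a polynomial, determined by $\Lambda$, in $\zeta^{-1}$ and in finitely many Laurent coefficients of $dh_0,\dots,dh_{k-1}$.
\end{lem}

\begin{proof}
Since $\Lambda$ is a $\bC\hh$-module, we may remove the constant terms of the $h_j$. Assume the first $k-1$ conditions. They bound the pole orders of $h_1,\dots,h_{k-1}$. Let $c_j$ be the coefficient of $\hbar^k$ in the $j$-th coordinate \eqref{coordinates} of $\exp(\sum_{i<k}\hbar^ih_i)\psi$. The condition at order $\hbar^k$ is that $e^{h_0}h_k+\sum_jc_ju_j|_{\hbar=0}$ be holomorphic. So we put
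\[
Q_k=-\Pi\Big(e^{-h_0}\sum_jc_j\,u_j|_{\hbar=0}\Big).
\]
All factors have poles of bounded order. Hence only finitely many Laurent coefficients enter, and they enter polynomially.
\end{proof}

\section{Partial fractions on the universal covering}\label{sect:cover}

\subsection{The invariant kernels}

At each point of $R$ fix a coordinate $\zeta$ as above, and a germ $S_1$ such that $e^{S_1}(dx/d\zeta)^{1/2}$ is a unit. We obtain a coordinate $\zeta_a$ at every $a\in\cR$, and $f=e^{S_1}(dx/dz)^{1/2}$ is a unit there. If $\cU=\bP^1$, we choose $z$ so that $\infty\notin\cR$. Let $\Pi_{i,a}$ denote the principal part at $z_i=a$ in the coordinate $\zeta_a$. The function $F_{0,2}$ will be used only through
\[
\omega^w(z)=d_zF_{0,2}(z,w)=\frac{dz}{z-w}+d\log f(z),
\]
for $z$ near $\cR$ and $w\in\cU$. If $\gamma\in\Gamma$, then $(\gamma z-\gamma w)^2=(z-w)^2\gamma'(z)\gamma'(w)$, while $f(\gamma z)^2\gamma'(z)$ is a constant multiple of $f(z)^2$. Therefore \emph{$\omega^w(z)$ is invariant under the diagonal action of $\Gamma$}. So is $W_{0,2}=d_w\omega^w(z)$.

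We give $\cU$ its standard metric of curvature $1$, $0$, or $-1$, and measure forms in this metric. In these three cases we put, respectively,
\[
\rho(z,w)=1,\qquad\rho(z,w)=(1+|z-w|)^2,\qquad\rho(z,w)=e^{\dist(z,w)}.
\]
The weight $\rho$ is invariant, and $\rho(z,w)\le\rho(z,v)\rho(v,w)$. Choose $\delta>0$ so that the discs of radius $2\delta$ about the points of $\cR$ are disjoint and lie in the domains of $\zeta_a$ and $\log f$. Let $\cU^\circ$ be the complement of the open discs of radius $\delta$. It is connected, and $\cU^\circ/\Gamma$ is compact.

\begin{lem}\label{lem:estimate}
We have $|W_{0,2}(z,w)|\le c\,\rho(z,w)^{-1}$ if $\dist(z,w)\ge\delta/2$. For $0<\eps<\half$,
\begin{equation}\label{convolution}
\sum_{a\in\cR}\rho(z,a)^{\eps-1}\rho(a,w)^{-1}\le c_\eps\,\rho(z,w)^{2\eps-1}.
\end{equation}
\end{lem}

\begin{proof}
The case of $\bP^1$ is trivial. In the other two cases $|W_{0,2}|$ equals $|z-w|^{-2}$ and $\frac14\sinh^{-2}(\half\dist(z,w))$, which gives the first assertion. The weight varies by a bounded factor on a disc of radius $\delta$. So the sum is bounded by a constant times the corresponding integral over $a\in\cU$, in which we may assume $z=0$.

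For $\bC$, divide the plane into the regions $|a|\le|w|/2$ and $|a-w|\le|w|/2$, and the rest, where $|a-w|\ge|a|/3$. Each contributes $O\big((1+|w|)^{2\eps-2}\log(2+|w|)\big)$.

For the disc, $\rho(a,w)^{-1}$ is comparable to $(1-|a|^2)(1-|w|^2)/|1-\bar aw|^2$, and the estimate is of Forelli--Rudin type \cite{FR}. After the angular integration we are left with
\[
(1-|w|^2)\int_0^1\frac{(1-t)^{-\eps}}{1-t|w|^2}\,dt=O\big((1-|w|^2)^{1-\eps}\big),
\]
where we have used $1-t|w|^2\ge\max(1-t,1-|w|^2)$.
\end{proof}

For $a\in\cR$ and $j\ge1$ put
\[
\xi_{a,j}(w)=-\Res_{z=a}\zeta_a(z)^{-j}W_{0,2}(z,w).
\]
This is the rational form whose only pole is $a$, with the principal part of $d(\zeta_a^{-j})$. Integration over the circle of radius $\delta/2$ gives $|\xi_{a,j}(w)|\le c_j\,\rho(a,w)^{-1}$ on $\cU^\circ$.

\subsection{Symmetric functions with prescribed poles}

In this subsection, a function on $\cU^n$ is understood to be meromorphic, with poles of bounded order along the divisors $z_i\in\cR$ and no other poles. Convergence of a series means normal convergence on compact subsets of $(\cU\setminus\cR)^n$. The terms of our series have poles of bounded order. By the maximum principle it is then enough to check convergence on compact subsets of $(\cU^\circ)^n$, and principal parts can be taken term by term.

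A form $\alpha$ without residues has the \textbf{projection property} if it is the convergent sum of its partial fractions:
\[
\alpha(w)=\sum_{a\in\cR}\Res_{z=a}\alpha(z)\frac{dw}{w-z}.
\]
Fix a system of $A$-cycles on $\TS$. A \textbf{normalized differential} is a meromorphic form on $\TS$ with poles only on $R$, no residues, and zero $A$-periods. There is exactly one with any given residue-free principal parts along $R$. We identify forms on $\TS$ with their pull-backs to $\cU$.

\begin{Def}\label{def:normalized}
A symmetric function $F$ on $\cU^n$, $n\ge2$, is \textbf{normalized} if
\begin{enumerate}
\item $dF$ is invariant under the diagonal action of $\Gamma$;
\item $d_1d_2F$ has the projection property in $z_1$;
\item the differential of $F(z,\dots,z)$ is a normalized differential.
\end{enumerate}
\end{Def}

Suppose that $A$ and $B$ depend on finitely many points $p_i\in\cU$. We write $A\lesssim B$ if for every $\eps>0$ there is a constant $c_\eps$ with $A\le c_\eps B\max_{i,j}\rho(p_i,p_j)^\eps$. The estimates carried through the recursion are
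\begin{equation}\label{tame}
|d_1F|\lesssim1,\qquad|d_1d_2F|\lesssim\rho(z_1,z_2)^{-1}\qquad\text{on }(\cU^\circ)^n.
\end{equation}

\begin{Def}
A family $(t_a)_{a\in\cR}$ of functions on $\cU^l$, $l\ge0$, is \textbf{admissible} if $t_{\gamma a}(\gamma w_1,\dots,\gamma w_l)=t_a(w_1,\dots,w_l)$ for $\gamma\in\Gamma$, each $d_it_a$ has the projection property in $w_i$, and
\[
|t_a|\lesssim1,\qquad|d_it_a|\lesssim\rho(a,w_i)^{-1}\qquad\text{on }(\cU^\circ)^l.
\]
Here the points $p_i$ are $a,w_1,\dots,w_l$.
\end{Def}

\begin{lem}\label{lem:admissible}
Admissibility is preserved by linear combinations, permutations of the variables, and products in disjoint sets of variables. Each Laurent coefficient at $z=a$ of $\omega^w(z)$ is an admissible family. So is each Laurent coefficient of $d_z\big[F(z,\dots,z,w_1,\dots,w_l)\big]$, if $F$ is normalized and satisfies \eqref{tame}.
\end{lem}

\begin{proof}
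The first assertion holds because each variable occurs in only one factor.

A Taylor coefficient of $\omega^w(z)$ is a rational function of $w$ with its only pole at $a$, and its differential is one of the $-\xi_{a,j}$. It is bounded on $\cU^\circ$, uniformly in $a$ because of the invariance of $\omega$.

For the last assertion, the form in question is a multiple of $(d_1F)(z,\dots,z,w_1,\dots,w_l)$. We compute its Laurent coefficients on the circle of radius $\delta$ about $a$, which lies in $\cU^\circ$. The estimates follow from \eqref{tame}, and the equivariance from Definition~\ref{def:normalized}\,(1). The projection property follows by integrating the series of Definition~\ref{def:normalized}\,(2) term by term.
\end{proof}

The next result is the analytic basis of the paper. The obvious partial fraction series for $F$ and for $d_1F$ need not converge. We sum the series for $d_1d_2F$ instead, and use the principal specialization to fix the remaining freedom.

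\begin{prop}\label{prop:ML}
Let $n\ge2$, and let
\[
T_a(z_1;z_2,\dots,z_n)=\sum_{j=1}^{N}\zeta_a(z_1)^{-j}\,t_{a,j}(z_2,\dots,z_n),
\]
where each $(t_{a,j})_{a\in\cR}$ is an admissible family of symmetric functions. Assume that
\begin{equation}\label{compatible}
\Pi_{2,b}T_a(z_1;z_2,z_3,\dots,z_n)=\Pi_{1,a}T_b(z_2;z_1,z_3,\dots,z_n)\qquad(a,b\in\cR).
\end{equation}
Then there is a normalized $F$ with $\Pi_{1,a}F=T_a$ for all $a$, and it satisfies \eqref{tame}. A normalized function is determined by its principal parts up to a constant.
\end{prop}

\begin{proof}
If $F$ is normalized and has no poles, then $d_1d_2F=0$, so $F=\sum_iq(z_i)$. The form $dq$ is a holomorphic normalized differential, hence zero. This proves uniqueness. We prove existence in three steps.

\emph{Step 1: a symmetric function with the given poles.}
Fix $o\in\cU^\circ$, and write $z'=(z_2,\dots,z_n)$ and $o'=(o,\dots,o)$. By the Mittag-Leffler theorem there is a meromorphic form $\alpha$ on $\cU$ whose principal parts are those of the $d_1T_a(z_1;o')$. Put
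\[
V(z_1;z')=\alpha(z_1)+\sum_{a,j}\xi_{a,j}(z_1)\big(t_{a,j}(z')-t_{a,j}(o')\big).
\]
On a compact subset of $(\cU^\circ)^n$ the terms are $O(\rho(o,a)^{\eps-2})$, by the estimate for $d_it_{a,j}$. So the series converges by \eqref{convolution}. At $z_1=a$ the form $V$ has the principal part of $d_1T_a(z_1;z')$.

Let $t_{a,j;b,l}(z_3,\dots,z_n)$ be the coefficient of $\zeta_b(z_2)^{-l}$ in $t_{a,j}$. The projection property gives
\begin{equation}\label{double}
d_2V=\sum_{a,j}\xi_{a,j}(z_1)\,d_2t_{a,j}=\sum_{a,j}\sum_{b,l}t_{a,j;b,l}\;\xi_{a,j}(z_1)\,\xi_{b,l}(z_2).
\end{equation}
We estimate $t_{a,j;b,l}$ by integrating $\zeta_b^{\,l}\,d_2t_{a,j}$ over the circle of radius $\delta$ about $b$. On compact sets the double series is then dominated by a constant times
\[
\sum_{a,b}\rho(o,a)^{\eps-1}\rho(a,b)^{-1}\rho(b,o)^{\eps-1}\le c_\eps\sum_b\rho(o,b)^{3\eps-2}<\infty
\]
for small $\eps$. By \eqref{compatible} we have $t_{a,j;b,l}=t_{b,l;a,j}$. Hence \eqref{double} is symmetric in $z_1$ and $z_2$.

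It follows that the form $\sum_iV(z_i;z_1,\dots,\widehat{z_i},\dots,z_n)$ is closed. It has no residues, and $\cU$ is simply connected, so it has a meromorphic primitive $\widetilde F$. A permutation of the variables changes $\widetilde F$ by a constant, which is zero by restriction to the diagonal. Thus $\widetilde F$ is symmetric, and $\Pi_{1,a}\widetilde F=T_a$.

\emph{Step 2: invariance.}
Put $\tilde q(z)=\widetilde F(z,\dots,z)$ and $G=\widetilde F-\frac1n\sum_i\tilde q(z_i)$. The form $d_1d_2G$ is given by \eqref{double}, so it is invariant. For $\gamma\in\Gamma$, the symmetric function $G\circ\gamma-G$ therefore has the form $\sum_iq_\gamma(z_i)$. It vanishes on the diagonal, so $q_\gamma=0$, and $G$ is invariant. Now
\[
\Pi_{1,a}G=T_a-\tfrac1n\Pi_{1,a}\tilde q(z_1)
\]
shows that the principal parts of $\tilde q$ are the same at all points of a $\Gamma$-orbit. Let $q$ be a primitive of the normalized differential with the principal parts of $d\tilde q$, and define
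\[
F=G+\frac1n\sum_iq(z_i).
\]
Then $\Pi_{1,a}F=T_a$ and $F(z,\dots,z)=q(z)$, and $d_1d_2F$ is the series \eqref{double}. So $F$ is normalized.

\emph{Step 3: the estimates.}
Put $\varrho=\max_{i,j}\rho(z_i,z_j)$. From the first series in \eqref{double} and from \eqref{convolution} we obtain
\[
|d_1d_2F|\le c_\eps\sum_a\rho(z_1,a)^{-1}\rho(a,z_2)^{-1}\big(\rho(a,z_1)\varrho\big)^\eps\le c'_\eps\,\varrho^{3\eps}\rho(z_1,z_2)^{-1}.
\]
On the diagonal $d_1F$ equals $dq/n$, which is bounded on $\cU^\circ$. Starting from $(z_1,\dots,z_1)$, move the variables with $i\ge2$ one at a time from $z_1$ to $z_i$. Follow the geodesic, and replace each chord of a removed disc with the shorter boundary arc. The integral of $\rho(z_1,\cdot)^{-1}$ along such a path is bounded by a constant, and the weights between the moving points remain $O(\varrho^2)$. Integrating the estimate for $d_1d_iF$ gives $|d_1F|\lesssim1$.
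\end{proof}

\section{The topological recursion on the universal covering}\label{sect:TR}

\subsection{The free energies}

The \textbf{initial data} of the recursion are the set $R$, the germs $S_1$, and the $A$-cycles of Section~\ref{sect:cover}, together with a lattice $\Lambda_a$ at each $a\in R$ and the sources $\beta_m$, $m\ge2$. We transport the lattices to $\cR$ by $\varpi$.

We consider systems $F_{g,n}$ indexed by $g\in\half\bZ$ and $n\ge1$ with $2g-2+n>0$, with finitely many non-zero members for each value of $2g-2+n$. Let $\nu=\sum\nu_i[w_i]$ be a finite divisor on $\cU\setminus\cR$ with complex coefficients. We extend $\omega^w$ linearly and $F_{g,n}$ multilinearly to such divisors, and put
\[
\cF(\nu)=\sum_{k\ge1}\hbar^k\cF_k(\nu),\qquad\cF_k(\nu)=\sum_{2g-2+n=k}\frac1{n!}F_{g,n}(\nu,\dots,\nu).
\]
For $z$ near $a\in\cR$ define
\begin{equation}\label{Psinu}
\Psi(z;\nu)=\exp\Big(\frac{S_0(z)}\hbar+S_1(z)+\int_a^z\omega^\nu+\cF(\nu+[z])-\cF(\nu)\Big).
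\end{equation}
The terms $F_{g,1}(\nu)$ cancel, so only the germs of the $F_{g,1}$ at $a$ are involved. For $\nu=0$ we recover \eqref{WKB}.

\begin{Def}[Topological recursion on $\cU$]\label{def:TR}
The system $F_{g,n}$ solves the \textbf{topological recursion} if $F_{g,n}$ is normalized for $n\ge2$, the form $dF_{g,1}-\beta_{2g}$ is a normalized differential, and
\begin{equation}\label{TR}
\Psi(\,\cdot\,;\nu)\in\Lambda_a\qquad\text{for all }a\in\cR\text{ and all }\nu.
\end{equation}
\end{Def}

By Lemma~\ref{lem:Q}, condition \eqref{TR} prescribes the poles at each order of $\hbar$ in terms of the lower orders. Theorem~\ref{thm:EO} will identify this rule with \eqref{localTR} at simple ramification points.

\begin{thm}\label{thm:exist}
For all initial data the topological recursion has a solution, and each $F_{g,n}$ is unique up to a constant. The free energies with $2g-2+n=k$ depend on the sources only through $\beta_2,\dots,\beta_k$, except for the summand $\beta_{k+1}$ of $dF_{g,1}$.
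\end{thm}

\begin{proof}
Suppose that $\cF_1,\dots,\cF_{k-1}$ have been constructed, that their kernels with $n\ge2$ satisfy \eqref{tame}, and that \eqref{TR} holds modulo $\hbar^k$. By Lemma~\ref{lem:Q}, the next order of \eqref{TR} reads
\begin{equation}\label{step}
\Pi\big(\cF_k(\nu+[z])-\cF_k(\nu)\big)=\cT_a(z;\nu)\qquad\text{at }z=a,
\end{equation}
where $\cT_a$ is $Q_k$ evaluated on the lower terms of \eqref{Psinu}. It is a polynomial in $\zeta_a(z)^{-1}$ and $\nu$. By Lemma~\ref{lem:admissible}, the symmetric kernels of its coefficients are admissible families.

We claim that
\begin{equation}\label{compatible2}
\Pi_{2,b}\cT_a(z_1;\nu+[z_2])=\Pi_{1,a}\cT_b(z_2;\nu+[z_1]).
\end{equation}
Write $\cF_{<k}=\sum_{j<k}\hbar^j\cF_j$. For $(z_1,z_2)$ near $(a,b)$ consider
\[
Z=(z_1-z_2)\,e^{\cF_{<k}(\nu+[z_1]+[z_2])-\cF_{<k}(\nu)}\prod_{i=1}^2f(z_i)\exp\Big(\frac{S_0(z_i)}\hbar+S_1(z_i)+\int^{z_i}\omega^\nu\Big).
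\]
As a function of $z_1$, this is an invertible constant times the series $\Psi(z_1;\nu+[z_2])$ formed with $\cF_{<k}$. The same holds with the variables exchanged. Expand
\[
Z=\sum_{j,l}c_{jl}(x_1,x_2)\,\mu_j(z_1)\mu_l(z_2)
\]
in bases of $\Lambda_a$ and $\Lambda_b$. The $c_{jl}$ have poles only along $x_1x_2=0$. By the induction hypothesis, they are holomorphic modulo $\hbar^k$.

Let $Z'$ be obtained by deleting the terms of order $\hbar^k$ and higher from the $c_{jl}$. Then $Z'$ lies in the lattice in each variable, and
\[
Z'\equiv Ze^{\hbar^kG}\pmod{\hbar^{k+1}}
\]
for a meromorphic germ $G$. The poles of $G$ lie on $z_1=a$ and $z_2=b$. This is clear for $a\ne b$. For $a=b$, both $Z$ and $Z'$ are antisymmetric, so their difference is divisible by $z_1-z_2$. Lemma~\ref{lem:Q}, applied to $Z'$, gives
\[
\Pi_{1,a}G=\cT_a(z_1;\nu+[z_2]),\qquad\Pi_{2,b}G=\cT_b(z_2;\nu+[z_1]).
\]
Since $\Pi_{1,a}$ and $\Pi_{2,b}$ commute on $G$, we obtain \eqref{compatible2}.

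We now solve \eqref{step} by descending induction on the degree in $\nu$. Let the top term of $\cT_a$ be $T_a(z;\nu,\dots,\nu)/(n-1)!$, with $n\ge2$. The operator $\Pi_{2,b}$ kills the terms that do not contain $z_2$. So the part of \eqref{compatible2} of degree $n-2$ in $\nu$ is, after polarization, condition \eqref{compatible}. Let $F_{g,n}$, with $2g-2+n=k$, be the function given by Proposition~\ref{prop:ML}.

The contribution of $F_{g,n}$ to the left side of \eqref{step} has the same top term as $\cT_a$. Its kernels are admissible by Lemma~\ref{lem:admissible}. It satisfies \eqref{compatible2}, because principal parts in different variables commute. We subtract it from $\cT_a$ and repeat. In the end we are left with an equivariant family of principal parts that does not depend on $\nu$. It determines the normalized differential $dF_{g,1}-\beta_{k+1}$. This completes the induction.

In any solution, the top term of \eqref{step} prescribes the principal parts of the non-constant kernel with the largest $n$. So each choice above is forced, up to a constant, by the uniqueness in Proposition~\ref{prop:ML}. The dependence on the sources is visible in the construction.
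\end{proof}

\subsection{The loop equations}

For $z$ and $z'$ near $a\in\cR$, with images $x$ and $x'$, define
\[
\Phi(z,z';\nu)=\frac{\sqrt{dz/dx}\sqrt{dz'/dx'}}{z-z'}
\exp\Big(\int_{z'}^z\Big(\frac\eta\hbar+\omega^\nu\Big)+\cF(\nu+[z]-[z'])-\cF(\nu)\Big).
\]
Let $z_\pm$ be the points on the sheet of $z$ over $x_\pm=x\pm\hbar s/2$. We regard
\[
\cW(z,s;\nu)=\hbar s\,\Phi(z_+,z_-;\nu)=e^{sy}+O(\hbar)
\]
as a power series in $\hbar$ and $s$.

\begin{thm}[Loop equations]\label{thm:loop}
For a solution of the topological recursion, $\Tr\cW(z,s;\nu)$ is holomorphic at $x=0$ for every $a\in\cR$ and every $\nu$.
\end{thm}

\begin{proof}
Expand $\Phi$ in the bases $\mu_j(z)$ and $\mu_l^*(z')$. The coefficients are the double traces of $\mu_j^*(z)\Phi\,\mu_l(z')$. Since $(x-x')\Phi=1$ on $z=z'$, their residues along $x=x'$ are $\Tr(\mu_j^*\mu_l)=\delta_{jl}$. Hence
\begin{equation}\label{kernel}
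\Phi=\sum_{j,l}\Big(\frac{\delta_{jl}}{x-x'}+b_{jl}(x,x')\Big)\mu_j(z)\mu_l^*(z'),
\end{equation}
where $b_{jl}$ has poles only along $xx'=0$. As a function of $z$, the kernel $\Phi$ is a constant multiple of $\Psi(z;\nu-[z'])$. By \eqref{TR}, $b_{jl}$ has no pole along $x=0$.

We show that it has no pole along $x'=0$ either. Fix $\mu=x^i\mu_l$ with $i\ge0$, and put
\[
v(\nu)=\Res_{z'=a}\mu(z')\exp\Big(-\frac{S_0(z')}\hbar+S_1(z')-\int_a^{z'}\omega^\nu+\cF(\nu-[z'])-\cF(\nu)\Big)dx'.
\]
Each $\hbar$-coefficient of $v$ is a polynomial in $\nu$. We compute $\Res_{z'=a}\mu(z')\Phi\,dx'$ in two ways: from the definition of $\Phi$, using
\[
\exp\Big(-\int_a^{z'}\omega^z\Big)=\frac{(z-a)f(a)}{(z-z')f(z')},
\]
and from \eqref{kernel}. The result is
\[
\frac{v(\nu+[z])\,\Psi(z;\nu)}{(z-a)f(z)f(a)}=\sum_j\mu_j(z)\Res_{x'=0}x'^{\,i}\,b_{jl}(x,x')\,dx'.
\]
The right side belongs to $\Lambda_a$.

Suppose that $v$ is not identically zero, and let $v_k$ be its first non-zero $\hbar$-coefficient. An element of $\Lambda_a$ that is divisible by $\hbar^k$ has its $\hbar^k$-coefficient in $\cO_a\psi$. So $v_k(\nu+[z])$ is holomorphic and vanishes at $z=a$, for every $\nu$. Replace $\nu$ with $t\nu$. The coefficient of $t^{\deg v_k}$ is the top homogeneous part of $v_k$, evaluated at $\nu$. It does not depend on $z$, and it vanishes at $z=a$. This is a contradiction. Thus $v=0$ for all $i$ and $l$, and every $b_{jl}$ is holomorphic.

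Now \eqref{kernel} gives
\[
\cW=\sum_{j,l}\big(\delta_{jl}+\hbar s\,b_{jl}(x_+,x_-)\big)\mu_j(z_+)\mu_l^*(z_-).
\]
The Taylor coefficients in $s$ of $\mu_j(z_+)$ and $\mu_l^*(z_-)$ belong to $\Lambda_a$ and $\Lambda_a^*$, since both modules are preserved by $\hbar\,d/dx$. The trace of a product of such elements is holomorphic.
\end{proof}

\subsection{The Eynard--Orantin formula}

\begin{thm}\label{thm:EO}
Assume that $dy\ne0$ at every point of $R$.
\begin{enumerate}
\item The free energies do not depend on the lattices.
\item We may take $F_{g,n}=0$ for $g<0$. If $\beta_m=0$ for odd $m$, we may also take $F_{g,n}=0$ for $g\notin\bZ$.
\item Condition \eqref{localTR} holds at every simple point of $\cR$. If all points of $R$ are simple, then \eqref{integralTR} holds for $n\ge2$, and the series converges absolutely.
\end{enumerate}
\end{thm}

\begin{proof}
Including the terms $dF_{0,1}=\eta$ and $F_{0,2}$, put
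\begin{align*}
\cJ(z)&=\sum_{g,n}\frac{\hbar^{2g-1+n}}{(n-1)!}\,d_1F_{g,n}(z,\nu,\dots,\nu)=\eta+\sum_{k\ge0}\hbar^{k+1}J_k,\\
\cJ_2(z,z')&=\sum_{g,\,n\ge2}\frac{\hbar^{2g-2+n}}{(n-2)!}\,d_1d_2F_{g,n}(z,z',\nu,\dots,\nu).
\end{align*}

(1) For $k\ge1$, the coefficient of $\hbar^{k+1}$ in $\cW$ is $se^{sy}J_k/dx+X_k$, where $X_k$ is the same coefficient computed with $\cF_{<k}$ in place of $\cF$. By Theorem~\ref{thm:loop}, the principal parts of all $\Tr(y^iJ_k)$ are determined linearly by $X_k$. They determine the principal part of $J_k$. Indeed, if $\Tr(y^iJ)$ is holomorphic for all $i\ge0$, then $\Res_auJ=0$ for all $u\in\cO_x[y]=\cO_a$, so $J$ is holomorphic.

Separating the degrees in $\nu$, we obtain the principal parts of each $F_{g,n}$ with $2g-2+n=k$ from the lower free energies, by a rule that does not involve the lattices. The normalization then determines $F_{g,n}$.

(2) Suppose that $\cF_j$ has degree at most $j+2$ in $\nu$ for all $j<k$, which means $g\ge0$. Its contribution to $\log\cW$ is divisible by $\hbar^{j+1}$ and has degree at most $j+1$. The contribution of $\omega^\nu$ is divisible by $\hbar$ and has degree $1$. Hence $X_k$ has degree at most $k+1$. So the $F_{g,n}$ with $2g-2+n=k$ and $n>k+2$ have no poles, and are constant.

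For the second assertion, the substitution $(\hbar,\nu)\mapsto(-\hbar,-\nu)$ exchanges $z_+$ and $z_-$, and multiplies the contribution of $F_{g,n}$ to $\log\cW$ by $(-1)^{2g}$. If only integers $g$ occur below order $k$, then the part of $X_k$ of degree $n-1$ vanishes for odd $k+n$. The corresponding $F_{g,n}$ has no poles and no source, so it is constant.

(3) Let $\cJ_2^{\mathrm{reg}}=\cJ_2-dx\,dx'/(x-x')^2$. Taylor expansion gives
\[
\log\cW=s\,\frac{\cJ(z)}{dx}+\frac{s^2\hbar^2}2\,\frac{\cJ_2^{\mathrm{reg}}(z,z)}{dx^2}+O(s^3).
\]
Thus $\Tr\cJ$ and $\Tr\big(\cJ^2+\hbar^2\cJ_2^{\mathrm{reg}}(z,z)\big)$ are holomorphic differentials on the base. Differentiate the first of these in $\nu$, in the direction $[z']$, and then in $z'$. Together with the symmetry of $\cJ_2$, this shows that the double trace of $\cJ_2$, minus $2dx\,dx'/(x-x')^2$, is holomorphic. Its restriction to $x=x'$ is $\Tr\cJ_2^{\mathrm{reg}}(z,z)+2\cJ_2(z,\sigma z)$. Combining the three statements, we find that
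\[
\cJ(z)\cJ(\sigma z)+\hbar^2\cJ_2(z,\sigma z)
\]
is a holomorphic quadratic differential on the base. It is therefore $O(\zeta^2)d\zeta^2$.

Take the part of order $\hbar^{2g-1+n}$ and degree $n-1$ in $\nu$, and polarize. With $V(z)=d_zF_{g,n}(z,z_2,\dots,z_n)$ we obtain
\[
\big(\eta(\sigma z)-\eta(z)\big)V(z)+\eta(z)\Tr V+\cB_{g,n}=O(\zeta^2)d\zeta^2.
\]
Both $\eta$ and $\Tr V$ vanish at $a$, and $\eta(z)-\eta(\sigma z)$ has a zero of order exactly $2$. This proves \eqref{localTR}.

For $n\ge2$, apply $d_2\cdots d_n$ and use the projection property. Since $\cB_{g,n}/(\eta(z)-\eta(\sigma z))$ is odd under $\sigma$, we may replace $dz_1/(z_1-z)$ with its odd part. This gives \eqref{integralTR}.
\end{proof}

\begin{rem}\label{rem:cusp}
At the cusp $x=\zeta^2$, $y=\zeta^3$, the usual residue formula does not give symmetric differentials \cite{BBCCN}. Theorems~\ref{thm:exist} and \ref{thm:loop} give a symmetric solution of the loop equations there, at the cost of terms with $g<0$. For the lattice of Proposition~\ref{prop:lattice}\,(1), the first step of that construction yields
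\[
Q_1=\Pi\Big(\frac{e^{h_0(-\zeta)-h_0(\zeta)}}{8\zeta^5}\Big)-\frac1{80\zeta^5}.
\]
This has degree $4$ in $\nu$, so $F_{-1,5}$ contributes to $S_2$.
\end{rem}

\section{Construction of the quantum curve}\label{sect:qc}

\subsection{The WKB expansion of a given operator}

\begin{thm}\label{thm:WKB}
Let $P$ be a quantum curve of $\Sigma$, with WKB solution $\Psi^P=\exp(\sum\hbar^{m-1}S_m^P)$. Let $R$ be the set of ramification points outside $\pi^{-1}(D)$ that are smooth points of $\Sigma$, and put $S_1=S_1^P$. There is a unique sequence of sources such that
\[
dS_m^P=\sum_{\substack{2g-2+n=m-1\\ g\ge0}}\frac1{n!}\,d\big[F_{g,n}(z,\dots,z)\big]\qquad\text{for all }m\ge2.
\]
Namely, $\beta_m$ is $dS_m^P$ minus the normalized differential with the same principal parts along $R$. It is holomorphic except over $D$ and at the singular points of $\Sigma$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lattice}\,(2), the germs of $S_1^P$ are valid initial data, and $\Psi^P$ belongs to a lattice $\Lambda_a$ at each $a\in R$. In particular, $dS_m^P$ has no residues along $R$ for $m\ge2$. By Theorem~\ref{thm:EO} we may compute the free energies with these lattices, and only $g\ge0$ occurs.

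Let $S_m$ be defined by \eqref{WKB}. For any sources, $dS_m-\beta_m$ is a normalized differential by Definition~\ref{def:TR}. So the stated $\beta_m$ is the only possible one.

Make this choice, and suppose that $dS_j=dS_j^P$ for $j<m$. Both $\Psi^P$ and $\Psi=\Psi(\,\cdot\,;0)$ belong to $\Lambda_a$. By Lemma~\ref{lem:Q}, $S_m$ and $S_m^P$ have the same principal parts along $R$. The normalized differentials $dS_m-\beta_m$ and $dS_m^P-\beta_m$ are therefore equal. The last assertion follows from the location of the poles of $dS_m^P$ found in Section~\ref{sect:local}.
\end{proof}

The same proof applies to each component of a reduced spectral curve that is not irreducible.

\subsection{Quantization of the Higgs bundle}

We now start with no operator. A formal \textbf{$\hbar$-connection} with poles bounded by $D$ is a locally free $\cO_C\hh$-module $\cE$ together with a $\bC\hh$-linear map $\nabla:\cE\to\cE\otimes K_C(D)$ such that $\nabla(cu)=c\nabla u+\hbar\,u\,dc$. Such sheaves are understood as compatible systems modulo all powers of $\hbar$. The reduction modulo $\hbar$ is a Higgs bundle, called the \textbf{classical limit}. A \textbf{solution} is a local $\cO_C\hh$-linear map from $\cE$ to WKB series that takes $\nabla$ to $\hbar d$.

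\begin{thm}\label{thm:connection}
Let $\cL$ be a line bundle on $\TS$, with $\deg\pi_*\cL=0$ if $D=0$. Let $R$ be the set of all ramification points outside $\pi^{-1}(D)$. Take any lattices, and put $\beta_m=0$. For a suitable $S_1$ there is an $\hbar$-connection $(\cE,\nabla)$ with the following properties.
\begin{enumerate}
\item Its poles are bounded by $D$, and its classical limit is $(\pi_*\cL,\eta)$.
\item On every sheet of $\pi$, the series \eqref{WKB} is the value of a solution on one global meromorphic section of $\cE$. The poles of this section are bounded independently of the order in $\hbar$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\cL=\cO(\Delta)$, where $\Delta=\sum n_p[p]$ avoids $\pi^{-1}(D)$ and the ramification points. Choose a form $dS_1$ with simple poles, with residue $n_p$ at $p$, with residue $-(e_a-1)/2$ at each $a\in R$ of index $e_a$, and with no other poles outside $\pi^{-1}(D)$. If $D\ne0$, there is no obstruction. If $D=0$, the sum of the residues is $\deg\pi_*\cL=0$. The function $e^{S_1}(dx/d\zeta)^{1/2}$ is a unit along $R$, so Theorem~\ref{thm:exist} gives $\Psi$. By the invariance of the $dF_{g,n}$, the coefficients of $d\log\Psi$ are meromorphic forms on $\TS$.

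Let $\cN$ be the sheaf on $\TS$ of power series $u$ in $\hbar$ with meromorphic coefficients, subject to two conditions. Outside $R$, the coefficients are sections of $\cO(\Delta)$. At $a\in R$, we require $u\Psi\in\Lambda_a$. The elements $\mu_j/\Psi$ form a basis of $\cN$ over $\cO_x\hh$ near $a$, and they reduce to a basis of $\cO_a$. So $\cE=\pi_*\cN$ is locally free, and $\cE/\hbar\cE=\pi_*\cL$. Define
\[
\nabla u=\hbar\,du+\hbar\,u\,d\log\Psi.
\]
This is multiplication by $\eta$ modulo $\hbar$, and $u\mapsto u\Psi$ takes $\nabla$ to $\hbar d$.

It remains to check the poles. At $a\in R$ there is none, because $\Lambda_a$ is preserved by $\hbar\,d/dx$. At the other points outside $\pi^{-1}(D)$, the map $\pi$ is unramified and $dS_m$ is holomorphic for $m\ne1$. The residue of $dS_1$ at $p$ cancels that of the logarithmic derivative of a generator of $\cO(\Delta)$. Finally, consider a point over $D$, where $D$ has multiplicity $k\ge1$. There the vector field $x^kd/dx$ and the functions $x^kdS_m/dx$ are holomorphic for all $m\ge0$. This proves (1).

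Condition \eqref{TR} for $\nu=0$ says that $1$ is a section of $\cN$ near $R$. So $1$ is a meromorphic section of $\cE$ with poles bounded in terms of $\Delta$, and its image is $\Psi$.
\end{proof}

If the spectral curve is smooth in the total space of $K_C(D)$, then $(E,\phi)$ itself has the form $(\pi_*\cL,\eta)$ by \cite{BNR}. When it is also unramified over $D$, we obtain scalar operators with no apparent singularities, and a complete list of them.

\begin{thm}\label{thm:bijection}
Suppose that $\Sigma$ is smooth away from $D$. Suppose also that at each point of $D$, of multiplicity $k$, the matrix $x^k\phi(x)$ has distinct eigenvalues at $x=0$. Let $R$ be the set of all ramification points. Fix $L$ with $L^2=K_C^{1-r}$, and put $e^{S_1}=H_y^{-1/2}$. For every sequence
\[
\beta_m\in H^0\big(\TS,K_{\TS}(\pi^*D)\big),\qquad m\ge2,
\]
the series \eqref{WKB} is annihilated by a unique quantum curve on $L$, and its poles are bounded by $D$. Every quantum curve on $L$ with poles bounded by $D$ and with this $S_1$ arises from exactly one such sequence.
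\end{thm}

\begin{proof}
Since $H_y$ transforms as a section of $\pi^*K_C^{r-1}$, the series $\Psi$ is a multivalued section of $\pi^*L$. Let $q\in C$ have multiplicity $k\ge0$ in $D$, and put $\theta=x^k\hbar\,d/dx$. Consider $N=\bigoplus_{p\in\pi^{-1}(q)}N_p$, where $N_p=\Lambda_p$ for $p\in R$, and $N_p=\cO_p\hh\Psi$ otherwise. This is a free $\cO_x\hh$-module of rank $r$ containing $\Psi$. It is preserved by $\theta$, because $x^kdS_m/dx$ is holomorphic at $p\notin R$ for all $m$.

Modulo $\hbar$, the module $N$ is $\big(\bigoplus_p\cO_p\big)\Psi$, and $\theta$ acts as $x^ky$. By hypothesis, $x^ky$ generates the algebra $\bigoplus_p\cO_p$ over $\cO_x$. Therefore $\Psi,\theta\Psi,\dots,\theta^{r-1}\Psi$ is a basis of $N$, and there is a relation
\begin{equation}\label{theta}
\big(\theta^r+b_1\theta^{r-1}+\dots+b_r\big)\Psi=0,\qquad b_j\in\cO_x\hh.
\end{equation}
Division by $x^{kr}$ gives an operator as in Definition~\ref{def:qc}, with $a_j\in x^{-kj}\cO_x\hh$. A monic operator of order $r$ that annihilates $\Psi$ on all sheets is unique, because $y$ takes $r$ distinct values on a general fiber. So the local operators glue.

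Conversely, a quantum curve with poles bounded by $D$ has the local form \eqref{theta}. At a point of $D$, the semi-classical limit of \eqref{theta} has simple roots. Solving for $\theta\Psi/\Psi$ order by order then requires division only by a unit. Hence $x^kdS_m/dx$ is holomorphic, and the sources of Theorem~\ref{thm:WKB} belong to $H^0(\TS,K_{\TS}(\pi^*D))$. That theorem also gives their uniqueness.
\end{proof}

In particular, the recursion with zero sources selects one of these quantum curves. It is the only one for which every $dS_m$, $m\ge2$, is regular over $D$ and has zero $A$-periods.

\subsection{The prime form of the spectral curve}

Finally, we show that \eqref{F02} cannot be replaced by the kernel $d_1d_2\log E_{\TS}$ of \cite{EO,DM2}, where $E_{\TS}$ is the prime form. This holds for every normalization of that kernel and every choice of its primitive.

\begin{prop}\label{prop:nogo}
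Let $\TS$ have positive genus, and let $a\notin\pi^{-1}(D)$ be a simple ramification point with $dy\ne0$. Let $B$ be a symmetric bidifferential on $\TS$ whose only pole is a double pole on the diagonal, with leading coefficient $1$. Let $F_{0,2}$ be a primitive of $B$ on $\cU^2$ such that $d_zF_{0,2}(z,w)$ is holomorphic at the lifts of $a$ for general $w$.

Let $F_{0,3}$ be a symmetric meromorphic function on $\cU^3$, with poles only where some $\varpi(z_i)$ lies in a fixed finite set, which satisfies \eqref{localTR} at every lift of $a$. Then the differential of $F_{0,3}(z,z,z)$ does not descend to $\TS$. Consequently, if $W_{1,1}$ is a form on $\TS$, then \eqref{WKB} fails at $m=2$ for every quantum curve.
\end{prop}

\begin{proof}
For a lift $b$ of $a$, let $\lambda_b(w)$ be the value of $-d_zF_{0,2}(z,w)/d\zeta_b$ at $z=b$. Its differential is a form on $\TS$ that does not depend on $b$. The function $\lambda_b$ has principal part $\zeta_{b'}^{-1}$ at every lift $b'$ of $a$, and no other poles. Condition \eqref{localTR} says that
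\[
\Pi_{1,b}F_{0,3}=\kappa\,\zeta_b(z_1)^{-1}\lambda_b(z_2)\lambda_b(z_3),
\]
with a constant $\kappa\ne0$ independent of $b$. By symmetry, the coefficient of $\zeta_b(z_1)^{-1}\zeta_{b'}(z_2)^{-1}$ in $F_{0,3}$ equals both $\kappa\lambda_b(z_3)$ and $\kappa\lambda_{b'}(z_3)$. So all the $\lambda_b$ are the same function $\lambda$.

It follows that $F_{0,3}-\kappa\lambda(z_1)\lambda(z_2)\lambda(z_3)$ is holomorphic near every point $(b,b,b)$. Write $\lambda=\zeta_b^{-1}+c_b+O(\zeta_b)$. The coefficient of $\zeta_b^{-2}$ in $F_{0,3}(z,z,z)$ is then $3\kappa c_b$.

If the differential of $F_{0,3}(z,z,z)$ descended to $\TS$, then $c_b$ would not depend on $b$. Since $c_{\gamma b}-c_b$ is the period of $d\lambda$ along $\gamma$, the function $\lambda$ would descend to a function of degree $1$ on $\TS$. This is impossible in positive genus. The last assertion holds because $dS_2$ is a form on $\TS$.
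\end{proof}

All the statements of Theorem~\ref{thm:main} are now proved.

\end{document}
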